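\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bell}{\operatorname{Bell}}
\newcommand{\HS}{\mathrm{HS}}
\title[Optimal Bounds for Commuting Squares]{Optimal Counting and Separation
Bounds for Commuting Squares of Finite Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Hall and Nicoar\u a proved that a tracial algebra of dimension $D$ is the
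upper-right corner of at most $(3D)^{25D}$ commuting squares with spanning
relative commutant, up to isomorphism. We show that for large $D$ the optimal
bound is the Bell number of $D$. If the inclusion data are prescribed, or the
upper inclusion is connected, the bound drops to $(\log D)^{O(D)}$. The proofs
use a separation theorem valid at every depth: inequivalent connections of
horizontal depth $h$ and vertical depth $v$ are at distance at least $c/(hv)$,
with $c$ absolute, and this order is optimal. We also bound the number of
standard invariants with a given principal graph by a singly exponential
function of the size of the graph.
\end{abstract}
\maketitle

\section{Introduction}

Commuting squares originate in the work of Popa \cite{Po} and are a basic source
of hyperfinite subfactors. We consider unital inclusions of finite-dimensional
$C^*$-algebras
\[
 \mathcal C=\left(\begin{array}{ccc}
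  P_{-1}&\subset&P_0\\ \cup&&\cup\\ Q_{-1}&\subset&Q_0
 \end{array},\,\tau\right),
\]
where $\tau$ is a faithful normalized trace whose conditional expectations
satisfy $E_{P_{-1}}E_{Q_0}=E_{Q_{-1}}$. Following Hall and Nicoar\u a \cite{HN},
we always assume that $P_{-1}Q_0$ spans $P_0$ and that $\tau$ is a Markov trace
for both rows, with a common scalar. The inclusion graphs need not be connected.
An isomorphism is a trace-preserving $*$-isomorphism respecting the four
corners. The \emph{data} of $\mathcal C$ are the block sizes, the four inclusion
matrices and the trace.

Let $Q_1\subset P_1$ be the next column in the basic construction of the rows,
and put $R_1=P_{-1}'\cap Q_1$. The square has a \emph{spanning relative
commutant} (SRC) if $R_1Q_0$ spans $Q_1$. For connected squares this means that
the column subfactor has depth at most two \cite[Theorem~1.2]{HN}.

The main results of \cite{HN} say that SRC squares are isolated up to
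isomorphism, and that they form at most $(3D)^{25D}$ classes when
$\dim P_0\le D$ and either $(P_0,\tau)$ is prescribed or $P_{-1}\subset P_0$ is
connected \cite[Theorems~1.3 and~6.1]{HN}. We find the optimal bound in the first
case and lower the order of growth in the second. Let $\Bell(D)$ be the number of
partitions of a set with $D$ elements. The letter $C$, and the constants implicit
in $O(\cdot)$, denote absolute constants.

\begin{theorem}\label{th:count}
Let $D\ge3$. Consider isomorphism classes of SRC commuting squares with
$\dim_\C P_0\le D$.
\begin{enumerate}
\item[\textup{(i)}] If $D$ is sufficiently large and $(P_0,\tau)$ is prescribed,
there are at most $\Bell(D)$ classes. Equality holds exactly when $P_0=\C^D$ and
its minimal projections have distinct traces. If only squares with
$P_{-1}\ne P_0$ are counted, the maximum over $(P_0,\tau)$ is $D^{(1/2+o(1))D}$.
\item[\textup{(ii)}] If the data are prescribed, there are at most
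$(\log D)^{CD}$ classes.
\item[\textup{(iii)}] There are at most $(\log D)^{CD}$ classes with
$P_{-1}\subset P_0$ connected. For large $D$ there are at least
$\exp\big(De^{-C\sqrt{\log D}}\big)$.
\end{enumerate}
\end{theorem}

Some restriction on $D$ is needed in (i), since $\C^2$ with the uniform trace
carries three classes. We do not close the gap in (iii). Our lower bounds for
these counts use disconnected graphs, and we do not determine the order of growth
when all four graphs are connected.

The proof starts from a sharp form of isolation, which holds at every depth. A
square with given data is described by a \emph{connection}, that is, a unitary
matrix $u$ whose rotation $u^\vee$ is also unitary. Put
\[
 |u-u'|=\max\big(\|u-u'\|,\ \|u^\vee-u'^\vee\|\big),
\]
with operator norms on the right. For a connected square let $h(\mathcal C)$ be
the larger of the depths of the two principal graphs of the column subfactor.
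Define $v(\mathcal C)$ in the same way from the row subfactor.
Section~\ref{sec:conn} defines these \emph{horizontal} and \emph{vertical depths}
for all squares.

\begin{theorem}[Separation]\label{th:sep}
There is an absolute constant $c_0>0$ with the following property. Let
$\mathcal C,\mathcal C'$ be commuting squares of finite depth with the same data,
and with connections $u,u'$. If
\[
 |u-u'|<\frac{c_0}{v(\mathcal C)\,h(\mathcal C')},
\]
then $u$ and $u'$ are gauge equivalent, so $\mathcal C\cong\mathcal C'$.
Conversely, for all integers $h,v\ge2$ there are nonisomorphic connected squares
with the same data, both of horizontal depth at most $h$ and vertical depth at
most $v$, for which $|u-u'|\le8\pi/(hv)$.
\end{theorem}

For SRC squares the radius is at least $c_0/(4D)$, by Lemma~\ref{lem:src}. Bisch
and Nicoar\u a \cite[Theorem~1.1]{BN} recently proved that connected squares with
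fixed data and bounded depth form finitely many classes. Their argument passes
through countability and states no radius or bound.

\subsection*{Bounded depth and principal graphs}
Theorem~\ref{th:sep} makes the finiteness theorem of \cite{BN} effective. It also
improves the quantitative form of Ocneanu rigidity.

\begin{theorem}\label{th:graph}
\textup{(i)} For fixed connected data with $\dim P_0\le D$ and horizontal index
$I$, there are at most $(ChI^h)^{2D}$ classes of commuting squares of horizontal
depth at most $h$.

\textup{(ii)} There are at most $(2V)^{CI^2V}$ standard invariants of index at
most $I$ whose principal graph has at most $V$ odd vertices.
\end{theorem}

For a graph $\Gamma$ of index $I$, the bound in \cite[Theorem~6.3]{HN} is
$(3D_\Gamma)^{25D_\Gamma}$. Here $D_\Gamma\ge I^{2\ell}$, where $\ell$ is the
greatest distance from the root to an odd vertex. At fixed index that bound is
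doubly exponential in the depth, while (ii) gives $\exp(O(V\log 2V))$.

Several ingredients are borrowed. Blanchard \cite{Bl} used multiplicative
unitaries to bound the number of Kac algebras of a given dimension. Effective
rigidity for algebra objects in a fixed category is proved in \cite{AGP}. Our
Lemma~\ref{lem:lin} develops the infinitesimal argument of \cite[\S3]{HN} into an
estimate free of dimensions, which we iterate as in Kazhdan's stability theorem
\cite{Kz}.

Separation and a volume count alone give $D^{O(D)}$ in Theorem~\ref{th:count}.
The further gain comes from Section~\ref{sec:cover}. There we show that, modulo
gauge, the difference of two nearby connections is nearly fixed by an operator of
small Hilbert--Schmidt norm. The operator is built from F\o lner weights. This
was suggested by the vanishing of $L^2$-Betti numbers of amenable groups
\cite{CG}.

\section{Connections and flat fields}\label{sec:conn}

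We use the standard calculus of biunitary connections. See \cite[Ch.~5]{JS},
\cite[Ch.~11]{EK}, \cite{AH} and \cite{DGGJ}.

\subsection*{Cells}
The \emph{vertices} are the simple summands of the four corners. Let $X$ be the
union of the two horizontal inclusion graphs, oriented to the right. Let $F$ be
the union of the two vertical ones, oriented upward. We write $\alpha,\beta$ for
components of $X$ and $i,j$ for components of $F$. Every square is a direct sum
of squares for which $X\cup F$ is connected. We call these \emph{indecomposable},
and we assume indecomposability through Section~\ref{sec:cover}.

Regard a graph $y$ as the family of Hilbert spaces $y_{pq}$ spanned by its edges
from $p$ to $q$, and put $\Lambda_y=(\dim y_{pq})$. Concatenation is written $yz$
and reversal $\bar y$. Morphisms are linear maps preserving both endpoints. Let
$\mu(p)$ be the trace of a minimal projection at $p$. Define
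$\cup_y:1\to\bar yy$ and a trace by
\[
 \cup_y(q)=\sum_{s:p\to q}\Big(\frac{\mu(p)}{\mu(q)}\Big)^{1/2}\bar s\otimes s,
 \qquad \tr(T)=\sum_{p,q}\mu(p)\mu(q)\Tr(T_{pq}).
\]
The cups define left and right partial traces, which preserve $\tr$.

A \emph{cell} is a morphism $c:xy\to y'x'$ with $x,x'$ horizontal and $y,y'$
vertical. Its entries are indexed by squares of edges with lower corners $p,q$
and upper corners $p',q'$. It has one block for each pair $(p,q')$. The rotation
$c^\vee$ is obtained by bending a pair of opposite sides with cups. It has one
block for each pair $(q,p')$, and its entries are those of $c$ multiplied by
\begin{equation}\label{eq:rot}
 \big(\mu(p)\mu(q')/\mu(q)\mu(p')\big)^{1/2}.
\end{equation}
Rotation preserves $\tr(c^*c)$. Put $|c|=\max(\|c\|,\|c^\vee\|)$.

Write $c*c'$ for the cell obtained by stacking $c'$ on top of $c$. A horizontal
morphism is a cell with trivial vertical sides. For vertical morphisms $r,r'$
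write $rcr'=(r\otimes1)c(1\otimes r')$. Bending the horizontal sides respects
these operations, so
\begin{equation}\label{eq:norm}
 |c*c'|\le|c|\,|c'|,\qquad |rcr'|\le\|r\|\,|c|\,\|r'\|.
\end{equation}
The same holds with the two directions exchanged.

A \emph{connection} is a cell $u:XF\to FX$ with $u$ and $u^\vee$ unitary. The
change of path basis for $Q_{-1}\subset P_0$ is a connection \cite[\S5.3]{JS}. A
\emph{gauge transformation} multiplies $u$ by unitary endomorphisms of its four
sides. It is an isometry for $|\cdot|$, and it does not change the isomorphism
class of the square.

A \emph{word} is an alternating product of $X$ and $\bar X$, or of $F$ and
$\bar F$. Tiling a rectangle with $u$ and its reflections gives a cell $u_{w,y}$
for words $w,y$. By \eqref{eq:norm}, if $\ell$ denotes length, then
\begin{equation}\label{eq:tile}
 |u_{w,y}-u'_{w,y}|\le\ell(w)\,\ell(y)\,|u-u'|.
\end{equation}
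We abbreviate $u_{X,y}$ to $u_y$.

\subsection*{The two categories}
A vertical morphism $r:y\to y'$, given on both columns, is \emph{flat} if
$ru_y=u_{y'}r$. It then passes through $u_{w,y}$ for every horizontal word $w$.
Cups are flat. Sums and flat summands of vertical words form a rigid $C^*$-tensor
category $\cV$, whose unit splits according to the components of $X$. A simple
object thus has a source and a target, written $b:\beta\to\alpha$.

Its length $\ell(b)$ is the least length of a word containing it. The
\emph{vertical depth} is $\sup_b\ell(b)$. The category $\cH$, with simple objects
$x:i\to j$, and the \emph{horizontal depth} are defined symmetrically. For
connected squares Ocneanu compactness identifies the endomorphism algebras of
horizontal words with the higher relative commutants of the column subfactor.
Hence these depths agree with those of the introduction.

For simple $x:i\to j$ the closed loops are scalars. So $\Lambda_x\mu=\lambda\mu$
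on $i$ and $\Lambda_x^t\mu=\lambda'\mu$ on $j$, for some $\lambda,\lambda'>0$.
Put $M(\beta,i)=\sum_{p\in\beta\cap i}\mu(p)^2$. Then
$\lambda M(\beta,i)=\lambda'M(\beta,j)$. By indecomposability, $M(\beta,i)$ is a
positive function of $\beta$ times a positive function of $i$. Dividing $\mu$ by
$M^{1/2}$ therefore leaves \eqref{eq:rot} unchanged.

From now on \emph{$\mu$ is a unit vector on each $\beta\cap i$}. Then
$\lambda=\lambda'=d_x$ is the dimension of $x$, and $\Lambda_x$ has norm $d_x$ on
each $\beta$. The same holds in $\cV$. In particular, the graph of a simple
object has an edge at every vertex of its source and of its target.

For simple $a,b,f\in\cV$ let $N_{bf}^a$ be the multiplicity of $a$ in $bf$, and
put $m_f(a,b)=d_ad_bN_{bf}^a/d_f$. Then
\begin{equation}\label{eq:marg}
 \sum_am_f(a,b)=d_b^2,\qquad\sum_bm_f(a,b)=d_a^2,
\end{equation}
where $b$ ends at the source of $f$ and $a$ at its target.

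For a cell $Z_a$ with vertical sides $a$, put
\[
 \Psi^f_{ab}(Z_a)=\frac{d_ad_b}{d_f}\sum_WW^*(u_{\bar b}*Z_a)W,\qquad
 \theta_a(Z_a)=d_a\cup_a^*(u_{\bar a}*Z_a)\cup_a.
\]
Here $W$ runs over a maximal orthogonal family of flat isometries $f\to\bar ba$.
Note that $\theta_a(Z_a)$ is a horizontal morphism of norm at most $d_a^2|Z_a|$.

By Frobenius reciprocity, decomposing $f\bar a$ into simple objects turns
$d_a^{1/2}\,1_f\otimes\cup_a$ into the family $(d_ad_b/d_f)^{1/2}W$. Decomposing
$bf$ does the same to $d_b^{1/2}\cup_b\otimes1_f$. This gives the usual
handle-slide identities
\begin{align}
 \sum_b\Psi^f_{ab}(Z_a)&=u_f*\theta_a(Z_a),\label{eq:slide1}\\
 \sum_a\Psi^f_{ab}(Z_a)&=d_b(\cup_b^*\otimes1)(u_{\bar b}*Z_{bf})(\cup_b\otimes1).
 \label{eq:slide2}
\end{align}
Here $Z_{bf}=\sum_{a,V}VZ_aV^*$, with $V$ running over a maximal orthogonal
family of flat isometries $a\to bf$.

\subsection*{Averaging and orthogonality}
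Suppose that the horizontal depth is finite. By the horizontal form of
\eqref{eq:marg}, the \emph{global index} $G=\sum_{x:i\to j}d_x^2$ does not depend
on $i,j$. Fix $j$. For a vertical morphism $\xi:y\to y'$, define $\Pi\xi$ on each
component $i$ by
\[
 \Pi\xi=\frac1G\sum_{x:i\to j}d_x\tr_x\big(u_{x,y'}(1\otimes\xi)u_{x,y}^*\big),
\]
where $\tr_x$ is the right partial trace.

Let $s:p\to p'$ and $t:q\to q'$ be edges of $b$ lying in $i$ and $j$. Write
$u^{x,b}_{s,t}:x_{pq}\to x_{p'q'}$ for the corresponding coefficient of
$u_{x,b}$.

The next lemma is known for connected squares. Part (i) is the projector of
\cite{Ka}, and (iv) is Sato's theorem \cite{Sa}. We need the general case.

\begin{lemma}\label{lem:avg}
\textup{(i)} $\Pi\xi$ is flat, and
$\|\Pi\xi-\xi\|\le\max_x\|\xi u_{x,y}-u_{x,y'}\xi\|$.

\textup{(ii)} $\sum_{x:i\to j}d_x\Lambda_x(p,q)=G\mu(p)\mu(q)$ for
$p\in\beta\cap i$ and $q\in\beta\cap j$.

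\textup{(iii)} Let $b,b'\in\cV$ be equal or inequivalent simple objects. For
edges $s,s':p\to p'$ in $i$ and $t,t':q\to q'$ in $j$,
\[
 \sum_{x:i\to j}d_x\Tr\big(u^{x,b'}_{s',t'}(u^{x,b}_{s,t})^*\big)
 =\delta_{bb'}\delta_{ss'}\delta_{tt'}\,G\mu(p')\mu(q)/d_b .
\]

\textup{(iv)} The vertical depth is finite, and
$\sum_{b:\beta\to\alpha}d_b^2=G$ for all $\alpha,\beta$.
\end{lemma}

\begin{proof}
(i) Exchange the two directions, so that $\xi$ is horizontal, and take
$Z_a=\xi*u_a$. The right side of \eqref{eq:slide2} is then $\theta_b(Z_b)*u_f$.
Sum \eqref{eq:slide1} over $a$ and \eqref{eq:slide2} over $b$, with the common
source of $a$ and $b$ fixed. This shows that $\sum_a\theta_a(Z_a)$ is flat. The
estimate holds because each $d_x^{-1}\tr_x$ is a contraction sending
$\xi\otimes1$ to $\xi$.

(ii) Let $R$ be the matrix on the left. Then $\Lambda_zR=d_zR$ for simple
$z:i\to i$, and $\sum_z\Lambda_z$ has positive entries on $\beta\cap i$. By the
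Perron--Frobenius theorem the columns of $R$ are multiples of $\mu$. Finally
$\mu^tR=G\mu^t$.

(iii) Let $\xi:b\to b'$ be the matrix unit taking $t$ to $t'$. The $(s',s)$ entry
of $\Pi\xi$ is the left side multiplied by $\mu(q')/(G\mu(p'))$. Since $\Pi\xi$
is flat, it vanishes if $b\ne b'$. If $b=b'$, comparison of traces shows that it
is the scalar $\tr(\xi)/d_b=\delta_{tt'}\mu(q)\mu(q')/d_b$.

(iv) Fix four corners. Arrange the entries of $(d_xd_b)^{1/2}u^{x,b}_{s,t}$ in a
matrix whose rows are indexed by $(b,s,t)$. It has finitely many columns. By
(iii) its rows are orthogonal, of squared length $G\mu(p')\mu(q)$. Hence there
are finitely many $b$. By symmetry the columns are orthogonal, of squared length
$G'\mu(p')\mu(q)$, where $G'$ is the global index of $\cV$. Both lengths equal
the norm of the matrix, so $G'=G$.
\end{proof}

Write $F=\bigoplus_{f\in\cF}f$ with each $f$ simple, repetitions allowed. Put
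$J=\sum_{f\in\cF}d_f^2$. The graph $X$ has at most $\#\cF+1\le2J$ components. The
lengths of the simple objects with a given target fill an interval of integers.
Thus
\begin{equation}\label{eq:mass}
 \sum_{b\text{ with target }\beta}d_b^2\le2GJ,\qquad
 \text{vertical depth}\le2GJ.
\end{equation}

\begin{lemma}\label{lem:src}
Let $u$ be the connection of an SRC square. Then $X$ contains every simple object
of $\cH$ from the left column to the right column. In particular the horizontal
depth is at most two, and each component of $X$ is complete bipartite.

Let $j$ be a right component, and let $D_j$ be the total dimension of the blocks
of $P_0$ in $j$. If $\beta_f$ is the source of $f$, then
\begin{equation}\label{eq:size}
 D_j\ \ge\ G\sum_{i\text{ left}}\ \sum_{f\in\cF}d_f^2
 \Big(\sum_{p\in\beta_f\cap i}\mu(p)\Big)^2\ \ge\ GJ\cdot\#\{i\text{ left}\}.
\end{equation}
\end{lemma}

\begin{proof}
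Let $e_2$ be the Jones projection of $Q_0\subset Q_1$. The span of $R_1e_2R_1$ is
a $*$-algebra whose unit is the projection onto the span of $R_1Q_0$
\cite[\S2]{HN}. Under SRC it therefore contains $1$. Now $R_1$ is the algebra of
flat endomorphisms of $X\bar X$, and $e_2$ factors through $X$. So every simple
summand of $X\bar XX$ occurs in $X$. The first assertions follow by induction and
Lemma~\ref{lem:avg}(ii).

Let $X_{ij}$ be the part of $X$ from $i$ to $j$. Its dimension is at least
$G^{1/2}$. The vector of block sizes of $P_0$ in $j$ dominates
$\sum_{i,f}\mathbf 1^t\Lambda_{X_{ij}}\Lambda_f$. The terms of this sum are
nonnegative, so $D_j$ is at least the sum of their squared lengths. Pairing each
term with the unit vector $\mu$ gives \eqref{eq:size}.
\end{proof}

The last lemma of this section is the doubling argument of Babai and Szemer\'edi
\cite{BS}.

\begin{lemma}\label{lem:cube}
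Let $x_0:i\to j$ be simple. There is a set $\cX_{ij}\ni x_0$ of at most
$1+\log_2G$ simple objects $i\to j$ such that every simple object $i\to j$ occurs
in an alternating product of at most $1+4\log_2G$ of these objects and their
conjugates.
\end{lemma}

\begin{proof}
The \emph{mass} of an object is the sum of $d_x^2$ over its inequivalent simple
summands. By \eqref{eq:marg}, multiplication by a simple object does not decrease
mass. Start with the unit $A:i\to i$. Suppose that a simple $x:i\to j$ does not
occur in $\bar AAx_0$. Then $Ax$ and $Ax_0$ have no common summand. Record $x$,
and replace $A$ by $A(x\oplus x_0)\bar x_0$. This at least doubles the mass, so
the process stops after at most $\log_2G$ steps.
\end{proof}

\section{Separation of connections}\label{sec:sep}

Fix a connection $u$ with vertical category $\cV$, and write
$F=\bigoplus_{f\in\cF}f$ as above. A \emph{weight of range $n$} is a function
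$\omega\ge0$ on the simple objects of $\cV$ such that $\omega(b)=0$ for
$\ell(b)\ge n$, and
\[
 \sum_{b\text{ with target }\beta}\omega(b)d_b^2=1\qquad\text{for every }\beta.
\]
Let $\widetilde Y$ be the direct sum of the vertical words of length at most $n$
that end in the lower row. Let $Y\subset\widetilde Y$ consist of one copy of each
simple summand $b$, chosen inside the word of length $\ell(b)$.

For another connection $u'$ on the same graphs, put
$\Delta=u'_{\widetilde YF}-u_{\widetilde YF}$. For simple $a\subset YF$, let
$\Delta_a$ be the mean of $V^*\Delta V$ over a maximal orthogonal family of flat
isometries $V:a\to YF$. We choose each $V$ to map into one summand $bf$. Define
\begin{equation}\label{eq:E}
 E(u')=\bigoplus_{f\in\cF}\ \sum_{a,b}\big(\omega(b)-\omega(a)\big)
 \Psi^f_{ab}(\Delta_a).
\end{equation}
Only objects $a\subset YF$ contribute to this sum.

\begin{lemma}\label{lem:lin}
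Suppose that $|u'-u|\le\eps$ and $|u''-u|\le\eps$. Suppose that each of $u',u''$
either equals $u$ or has horizontal depth at most $h$. Then there is a gauge
transformation $\gamma$ with $\|\gamma-1\|\le Chn\eps$ and
\[
 |u'-\gamma u''|\le2\,|E(u')-E(u'')|+Ch^2n^2\eps^2 .
\]
If all three connections are block diagonal for $\cF$ and for a decomposition of
$X$, then $\gamma$ can be chosen block diagonal.
\end{lemma}

\begin{proof}
We may assume $hn\eps\le1$. All errors are measured in $|\cdot|$. We first show
that
\begin{equation}\label{eq:lin}
 u'-u=Au+uB+E(u')+O(hn^2\eps^2).
\end{equation}
Here $A$ is a sum of endomorphisms of the left and top sides, and $B$ is a sum of
endomorphisms of the bottom and right sides. All four have norm $O(hn\eps)$. The
claim is trivial if $u'=u$.

Put $U=u_{\widetilde YF}$ and $U'=u'_{\widetilde YF}$, so that
$|\Delta|\le(n+1)\eps$. Let $\pi$ be the projection onto $YF$. Let $r$ be a
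$u$-flat unitary of $YF$, extended by zero to $\widetilde YF$. Put $s=r-\Pi'r$,
where $\Pi'$ is the averaging map of $u'$. Every simple horizontal object of $u'$
lies in a word of length at most $h$. So Lemma~\ref{lem:avg}(i) and
\eqref{eq:tile} give $\|s\|\le2h(n+1)\eps$.

Since $r$ passes through $U$, and $\Pi'r$ passes through $U'$,
\[
 r\Delta-\Delta r=sU'-U's=sU-Us+O(hn^2\eps^2).
\]
Multiply on the left by $r^*$ and integrate against Haar measure. We obtain
\begin{equation}\label{eq:haar}
 \pi\Delta-Z=tU-Ut+O(hn^2\eps^2),\qquad
 t=\int r^*s\,dr,\quad Z=\int r^*\Delta r\,dr=\sum_{a,V}V\Delta_aV^*.
\end{equation}

The morphism $\eta=\sum_b(\omega(b)d_b)^{1/2}\cup_b$ is a $u$-flat isometry from
the unit of the lower row into $\bar YY$. For a cell $c$ with vertical sides
$\widetilde YF$, put
\[
 \Theta(c)=(\eta^*\otimes1_F)\big(u_{\overline{\widetilde Y}}*c\big)
 (\eta\otimes1_F).
\]
By \eqref{eq:norm}, $|\Theta(c)|\le|c|$. We apply $\Theta$ to each term of
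\eqref{eq:haar}.

First, $\Theta(\pi\Delta)=\Theta(\Delta)=k*u'-u$, where
$k=\eta^*(u_{\overline{\widetilde Y}}*u'_{\widetilde Y})\eta$ is an endomorphism
of the bottom graph with $\|k-1\|\le n\eps$. Thus
\[
 \Theta(\pi\Delta)=u'-u+(k-1)*u+O(n\eps^2).
\]
Next, flatness of $\eta$ gives $\Theta(tU-Ut)=zu-uz$, where
$z=(\eta^*\otimes1)(1\otimes t)(\eta\otimes1)$. Finally, \eqref{eq:slide2} and
\eqref{eq:slide1} give
\[
 \Theta(Z)=\bigoplus_f\sum_{a,b}\omega(b)\Psi^f_{ab}(\Delta_a)=E(u')+u*k',
 \qquad k'=\sum_a\omega(a)\theta_a(\Delta_a),
\]
with $\|k'\|\le(n+1)\eps$. This proves \eqref{eq:lin}.

Subtract the corresponding identity for $u''$. With new $A,B$ of the same form,
\[
 u'-u''=Au+uB+R,\qquad|R|\le|E(u')-E(u'')|+O(hn^2\eps^2).
\]
In the block diagonal case, compress this identity to the diagonal blocks. This
compression is an average of gauge transformations, so it does not increase
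$|R|$.

By unitarity, the self-adjoint part of $u^*(u'-u'')$ has norm at most $\eps^2$.
Hence
\[
 \|(\operatorname{Re}A)u+u\operatorname{Re}B\|\le|R|+\eps^2.
\]
Rotation transposes two of the four endomorphisms, and transposition commutes with
taking self-adjoint parts. The rotated connections are unitary, so the same bound
holds for the rotated cell. We may therefore replace the four endomorphisms by
their skew-adjoint parts, with total error at most $2|R|+\eps^2$. Their
exponentials form a gauge transformation $\gamma$ satisfying
$\gamma u''=u''+Au+uB+O(h^2n^2\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sep}]
It suffices to treat each indecomposable summand. Suppose first that the vertical
depth of $u$ and the horizontal depth of $u'$ are at most two. By
\eqref{eq:marg}, a suitable constant function is a weight of range three. For
this weight $E=0$. Put $\eps=|u-u'|$. Lemma~\ref{lem:lin} gives $\gamma$ with
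$\|\gamma-1\|\le C\eps$ and $|u-\gamma u'|\le C\eps^2$. Gauge transformations
preserve depth, so we can iterate. If $\eps$ is below an absolute constant, the
products converge, and
\begin{equation}\label{eq:newton}
 u=\gamma u',\qquad\|\gamma-1\|\le C\,|u-u'|.
\end{equation}

In general put $h=h(\mathcal C')$ and $v=v(\mathcal C)$. Let $\mathbf X$ be the
direct sum of $X$ and the word $X\bar X\cdots X$ of odd length $h$ or $h+1$.
Define $\mathbf F$ in the same way from $F$ and $v$. Put
$\mathbf u=u_{\mathbf X,\mathbf F}$ and $\mathbf u'=u'_{\mathbf X,\mathbf F}$.
This grouping does not change which morphisms are flat. Hence $\mathbf u$ has
vertical depth at most two, and $\mathbf u'$ has horizontal depth at most two. By
\eqref{eq:tile}, $|\mathbf u-\mathbf u'|\le4hv|u-u'|<4c_0$. For small $c_0$,
\eqref{eq:newton} gives $\mathbf u=\gamma\mathbf u'$ with $\|\gamma-1\|<1/2$.

The projection $e$ of $\mathbf X$ onto $X$ is flat for both connections. Thus $e$
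and $\gamma e\gamma^*$ are $\mathbf u$-flat projections at distance less than
one. They are conjugate by a $\mathbf u$-flat unitary, and such a unitary is a
gauge transformation fixing $\mathbf u$. After composing with it, $\gamma$
commutes with $e$. We treat the projection of $\mathbf F$ onto $F$ in the same
way. Then $\gamma$ restricts to a gauge equivalence between $u'$ and $u$.

For the converse, take one vertex at each corner. Number the horizontal edges
$0,\dots,2v$ and the vertical edges $0,\dots,2h$. Put
\[
 u^{(n)}(\xi_k\otimes\eta_l)=e^{2\pi ikl/n}\,\eta_l\otimes\xi_k .
\]
This is a connection. In either category, the simple objects with given source
and target are indexed by $\mathbb Z/n\mathbb Z$. So the global index is $n$, and
different values of $n$ give nonisomorphic squares.

A horizontal word of length $m$ contains the residues of $2vm+1$ consecutive
integers. For $n=hv$ and $n=hv+1$, the horizontal depth is therefore at most
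$\lceil h/2\rceil+1\le h$. Likewise the vertical depth is at most $v$. Finally,
\[
 |u^{(hv)}-u^{(hv+1)}|\le\frac{2\pi\cdot4hv}{hv(hv+1)}\le\frac{8\pi}{hv}.\qedhere
\]
\end{proof}

\section{A covering estimate}\label{sec:cover}

We use the dual Sudakov inequality \cite{PT}, \cite[\S3.3]{LT}. Let $g$ be a
standard Gaussian vector in a finite-dimensional Euclidean space, and let
$\|\cdot\|$ be a seminorm. Then the Euclidean ball of radius $R$ is covered by at
most
\begin{equation}\label{eq:sud}
 \exp\big(C(R\,\mathbb E\|g\|/t)^2\big)
\end{equation}
sets of $\|\cdot\|$-diameter at most $t$.

\begin{proposition}\label{pr:cover}
Let $D\ge3$ and $L=6\log_2D$. Fix weighted graphs with decompositions
$X=\bigoplus_{x\in\cX}x$ and $F=\bigoplus_{f\in\cF}f$. Suppose that the block
diagonal cells $\bigoplus_{x,f}c_{x,f}$ form a space of dimension at most $D$.
Let $\mathcal S$ be the set of block diagonal connections for which all
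$x\in\cX$ and $f\in\cF$ are simple, the horizontal depth is at most $L$, and
$\#\cX\cdot GJ\le DL$. Then $\mathcal S$ meets at most $(\log D)^{CD}$ gauge
classes.
\end{proposition}

\begin{proof}
Put $\rho=(\log D)^6$ and $n=\lceil\rho\log(4DL)\rceil$. In the first four steps
we fix $u\in\mathcal S$.

\smallskip\noindent\textit{Step 1. The weight.}
Put $\phi(b)=\max(e^{-\ell(b)/\rho}-e^{-n/\rho},0)$. For $b$ with target $\beta$
let $\omega(b)=\phi(b)/z_\beta$, where $z_\beta$ is the normalizing constant.
This is a weight of range $n$. By \eqref{eq:mass},
$e^{-n/\rho}\sum_bd_b^2\le1/2$, the sum being over objects with target $\beta$.
Hence $z_\beta\ge\frac12\sum_be^{-\ell(b)/\rho}d_b^2$.

Let $f:\beta\to\alpha$ belong to $\cF$. If $m_f(a,b)>0$, the lengths of $a$ and
$b$ differ by at most one. So \eqref{eq:marg} gives
\[
 \sum_{a,b}m_f(a,b)\,|\phi(a)-\phi(b)|
 \le\frac2\rho\sum_be^{-\ell(b)/\rho}d_b^2\le\frac{4z_\beta}\rho .
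\]
In particular $|z_\alpha-z_\beta|\le4z_\beta/\rho$. It follows that
\begin{equation}\label{eq:folner}
 \sum_{a,b}m_f(a,b)\,|\omega(a)-\omega(b)|\le8/\rho.
\end{equation}

\smallskip\noindent\textit{Step 2. The linear part of $E$.}
Call the objects $f\in\cF$ and their conjugates \emph{letters}. For simple
$x,x':i\to j$ and a letter $g$, let $\mathcal E(x,x';g)$ be the space of cells
$xg\to gx'$. Give it the Hilbert norm
\[
 \|c\|_2^2=(Gd_g/d_x)\tr(c^*c).
\]
Let $u'\in\mathcal S$ satisfy $|u'-u|\le\eps$. Let $c(u')$ be the family
$(u'_{x,g}-u_{x,g})$, where $x\in\cX$ and $g$ runs over the letters. Since
$\tr(1_{xg})=d_xd_g$,
\begin{equation}\label{eq:ball}
 \|c(u')\|_2^2\le2\,\#\cX\,GJ\eps^2\le2DL\eps^2.
\end{equation}

Expand $\Delta$ to first order in $c(u')$. By \eqref{eq:norm} and
\eqref{eq:folner},
\[
 E(u')=Kc(u')+O(n^2\eps^2),
\]
where $K$ is a linear map depending only on $u$. We describe its component
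$K_{x,f}$ with values in $\mathcal E(x,x;f)$.

An isometry $V$ used to define $\Delta_a$ maps into some $b'f'$. This object lies
in a word of length $\ell(b')+1\le\ell(a)+2$. Split that word into products of
letters. Then $V^*\Delta V$ becomes a convex combination of similar expressions,
one for each product. By \eqref{eq:E} and \eqref{eq:folner}, $K_{x,f}$ is thus a
linear combination of maps $T=\sum_{k=1}^lT_k$, with coefficients of total
modulus at most $8/\rho$. Here
\begin{equation}\label{eq:Tk}
 T_k(c)=W^*\Big(u_{x,\bar b}*V^*\big(u_{x,g_1\cdots g_{k-1}}*c_{g_k}*
 u_{x',g_{k+1}\cdots g_l}\big)V\Big)W,\qquad x'=x.
\end{equation}
The $g_k$ are letters, $V:a\to g_1\cdots g_l$ and $W:f\to\bar ba$ are flat
isometries, and $l\le\min(n+1,\ell(a)+2)$.

\smallskip\noindent\textit{Step 3. The Hilbert--Schmidt norm.}
We claim that $\|T\|_{\HS}^2\le3lGd_f^2$. For \emph{every} simple $x':i\to j$,
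formula \eqref{eq:Tk} defines a map
$T_k^{x'}:\bigoplus_g\mathcal E(x,x';g)\to\mathcal E(x,x';f)$. We sum over $x'$
with weights $d_{x'}$.

Fix $k$ and put $g=g_k$. For $c\in\mathcal E(x,x';g)$ we can write
$T^{x'}_k(c)=\iota^*\hat c\,\iota$. Here $\iota:f\to y_1gy_2$ is a flat isometry
and $\hat c=u_{x,y_1}*c*u_{x',y_2}$. Then
\[
 \tr\big(T^{x'}_k(c)^*T^{x'}_k(c)\big)
 \le\tr\big(\hat c^*\hat c\,(1_x\otimes\iota\iota^*)\big)=(d_f/d_g)\tr(c^*c).
\]
To see the equality, note that $u_{x',y_2}$ cancels in $\hat c^*\hat c$. The
partial trace $P$ of $\iota\iota^*$ over $y_2$ is flat. Hence
$u_{x,y_1}(1\otimes P)u_{x,y_1}^*=u_{x,g}^*(P\otimes1)u_{x,g}$. The left partial
trace of $P$ over $y_1$ is a flat endomorphism of the simple object $g$, so it is
the scalar $d_f/d_g$.

It follows that $\|T_k^{x'}\|\le d_f/d_g$ for the norms $\|\cdot\|_2$. By
Lemma~\ref{lem:avg}(ii),
\[
 \sum_{x'}d_{x'}\dim\mathcal E(x,x';g)
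 =\sum_{p,q'}(\Lambda_x\Lambda_g)(p,q')\,Gd_g\mu(p)\mu(q')=Gd_g^2d_x .
\]
Therefore
\begin{equation}\label{eq:diag}
 \sum_{x'}d_{x'}\|T_k^{x'}\|_{\HS}^2\le Gd_f^2d_x .
\end{equation}

Now decompose $g_{k+1}\cdots g_l$ into simple objects $e$. A summand $e$
contributes to \eqref{eq:Tk} only if $a\subset g_1\cdots g_ke$. Since
$\ell(a)\ge l-2$, this forces
\[
 l-k-2\le\ell(e)\le l-k .
\]
The space $\mathcal E(x,x';g)$ is an orthogonal sum of edge spaces of $x'$, one
for each choice of the other three edges. The scale factors on these summands do
not depend on $x'$. In this decomposition the blocks of $T_k^{x'}$ are linear
combinations of the operators $u^{x',e}_{s,t}$, with coefficients independent of
$x'$.

If $|k-k'|\ge3$, no object $e$ contributes to both $T_k$ and $T_{k'}$.
Lemma~\ref{lem:avg}(iii) then gives
\[
 \sum_{x'}d_{x'}\langle T_k^{x'},T_{k'}^{x'}\rangle_{\HS}=0.
\]
Split the indices $k$ into residue classes modulo three and use \eqref{eq:diag}.
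This gives $\sum_{x'}d_{x'}\|\sum_kT_k^{x'}\|_{\HS}^2\le3lGd_f^2d_x$. Keeping
only the term $x'=x$ proves the claim. Summing over $x$ and $f$, we obtain
\begin{equation}\label{eq:HS}
 \|K\|_{\HS}^2\le(8/\rho)^2\,3(n+1)\,DL\le CD(\log D)^{-4}.
\end{equation}

\smallskip\noindent\textit{Step 4. Covering the image of $K$.}
Put $R=\eps D^{1/2}/\log D$. Apply \eqref{eq:sud} to the seminorm $\|Kc\|_2$. By
\eqref{eq:ball} and \eqref{eq:HS}, the vectors $Kc(u')$ lie in
$\exp(CD/\log D)$ balls of radius $R$ for $\|\cdot\|_2$.

By Lemma~\ref{lem:avg}(ii), the block $(p,q')$ of a cell in $\mathcal E(x,x;f)$
has size
\[
 t=(\Lambda_x\Lambda_f)(p,q')\le(Gd_f/d_x)\mu(p)\mu(q').
\]
The right side is the weight of this block in $\|\cdot\|_2^2$. The same holds for
the blocks of the rotated cell.

Let $g$ be a standard Gaussian block diagonal cell. Each block of $g$ or $g^\vee$
is then a $t\times t$ matrix of independent Gaussians of variance at most $2/t$.
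Such a matrix has norm greater than $C+s$ with probability at most $e^{-s^2/C}$.
There are at most $2D$ blocks, so $\mathbb E|g|\le C\sqrt{\log D}$. By
\eqref{eq:sud}, each ball of radius $R$ is covered by $\exp(CD/\log D)$ sets of
$|\cdot|$-diameter at most $\eps/8$.

\smallskip\noindent\textit{Step 5. Iteration.}
Let $d$ be the pseudometric on $\mathcal S$ obtained by minimizing
$|u'-\gamma u''|$ over block diagonal gauge transformations. Put
$\eps_0=(C_1Ln)^{-2}$, with $C_1$ a large absolute constant. The set $\mathcal S$
lies in the unit ball of a normed space of real dimension at most $2D$. It is
therefore covered by $(C/\eps_0)^{2D}\le(\log D)^{CD}$ sets of diameter at most
$\eps_0$.

Suppose that $\mathcal A\subset\mathcal S$ has $d$-diameter at most
$\eps\le\eps_0$. Choose $u\in\mathcal A$, and gauge the other members of
$\mathcal A$ to within $\eps$ of $u$. Step~4 divides $\mathcal A$ into
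$\exp(CD/\log D)$ parts. By Lemma~\ref{lem:lin}, each part has $d$-diameter at
most $\eps/4+CL^2n^2\eps^2\le\eps/2$.

After $O(\log D)$ subdivisions the diameters are less than $c_0/(2DL^2)$. The
number of parts has been multiplied by at most $e^{CD}$. By \eqref{eq:mass} and
Theorem~\ref{th:sep}, whose proof applies to all connections, each part lies in
one gauge class.
\end{proof}

\section{Counting SRC commuting squares}\label{sec:count}

We often use the fact that there are at most $2^D$ finite sequences of positive
integers with sum at most $D$. Also, a block of size $t$ receives at most $t$
edges of an inclusion graph.

\begin{proof}[Proof of Theorem~\ref{th:count}\,\textup{(ii)}]
The bound multiplies over direct summands, so assume that the data are
indecomposable. Let $u$ be the connection of an SRC square. For each left
component $i$ and right component $j$, choose $\cX_{ij}$ by Lemma~\ref{lem:cube}.
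Let $\cX$ be the union of these sets. By Lemma~\ref{lem:src},
$X_0=\bigoplus_{x\in\cX}x$ is a subobject of $X$, and $\#\cX\cdot GJ\le DL$.

Since $X_0$ generates $\cH$, the connection $u_{X_0,F}$ has the same components
and categories as $u$. Its horizontal depth is at most $2+4\log_2G\le L$. Its
cells form a space of dimension at most $\dim(Q_{-1}'\cap P_0)\le D$.

After a gauge transformation, every $x\in\cX$ and $f\in\cF$ is spanned by edges.
There are at most $(L+1)^{2D}$ ways to distribute the horizontal edges. A block
of size $t$ in the upper row receives an edge from every $f$ ending in its
component. So there are at most $t$ such $f$, and at most $t^t\le e^{t^2}$ ways
to label the vertical edges at that block. This gives at most $e^{2D}$
decompositions of $F$.

By Proposition~\ref{pr:cover}, there are at most $(\log D)^{CD}$ possibilities
for $u_{X_0,F}$ up to gauge. Each of them determines the cells $u_{x,F}$ for all
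simple $x\in\cH$. To recover $u$ up to gauge, it remains to choose the
multiplicities of the simple summands of $X$. These are positive and have sum at
most $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}\,\textup{(i)}]
We use the standard facts $\Bell(D)=D^{(1+o(1))D}$ and
$\Bell(D-1)=o(\Bell(D))$, and the inequality $\Bell(k+1)\ge2\Bell(k)$ for
$k\ge1$. See \cite[Ch.~6]{dB}.

\smallskip\noindent\textit{Squares with $P_{-1}\ne P_0$.}
We count the possible data up to relabeling. The Markov scalar is the same on all
components. So each upper component $\alpha$ is a proper inclusion, and its part
of $P_0$ has dimension $D_\alpha\ge2$.

The components of $X$ are complete bipartite. List the vertices of each component
consecutively. The horizontal graphs, block sizes and vertex degrees then have at
most $C^D$ possibilities. The trace on $\alpha$ is determined by the least trace
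of a minimal projection in its part of $P_0$. This is one of at most $D$
prescribed numbers. Ordering the upper components by this number leaves at most
$4^D$ choices for the trace.

It remains to specify the vertical edges into $\alpha$. Let $k_\alpha$ be the sum
of the block sizes of $P_{-1}$ in $\alpha$.

If $k_\alpha=1$, a single $f:\beta\to\alpha$ ends in $\alpha$, and $d_f=1$. Its
graph is a bijection, which we use to label the vertices of $\alpha$. We need
only choose $\beta$, in at most $D\le D^{D_\alpha/2}$ ways.

If $k_\alpha\ge2$, all blocks of $P_0$ in $\alpha$ have size at least $k_\alpha$.
They receive at most $D_\alpha/2$ vertical edges, which gives at most
$D^{D_\alpha/2}$ choices. These edges determine the lower components adjacent to
$\alpha$. Every left vertex of such a component sends an edge into $\alpha$, and
there are at most $k_\alpha$ left edges into $\alpha$. So the left edges have at
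most $k_\alpha^{k_\alpha}\le e^{D_\alpha}$ possibilities.

There are thus at most $C^DD^{D/2}$ data. By (ii), there are at most
$D^{(1/2+o(1))D}$ classes.

For the lower bound, put $k=\lfloor D/2\rfloor$. Give $\C^k$ distinct weights and
$\C^2$ equal weights. Each unital $*$-subalgebra $Q\subset\C^k$ gives an SRC
square with rows $Q\subset Q\otimes\C^2$ and $\C^k\subset\C^k\otimes\C^2$. These
$\Bell(k)$ squares are pairwise nonisomorphic.

\smallskip\noindent\textit{Squares with $P_{-1}=P_0$.}
Here $Q_{-1}=Q_0$ is an arbitrary unital $*$-subalgebra $Q$, and SRC is
automatic. The squares counted above contribute $o(\Bell(D))$ further classes.

Let $P_0=\C^D$. If the weights are distinct, the subalgebras give exactly
$\Bell(D)$ classes. No square has $P_{-1}\ne P_0$, because a Markov trace for
$\C\subset\C^t$ is uniform. If two weights agree, their transposition preserves
$\tau$ and fixes only $\Bell(D-1)+\Bell(D-2)$ partitions. The total is then at
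most $(\frac12+o(1))\Bell(D)$. If $P_0$ is commutative of dimension less than
$D$, the total is $o(\Bell(D))$.

Finally, suppose that $P_0$ has $k$ blocks of size one, and that its other block
sizes have sum $m\ge2$. Then $k+2m\le D$. Conjugate a maximal abelian subalgebra
of $Q$ into the diagonal of $P_0$. The center of $Q$ gives a partition of the
$k+m$ diagonal positions. This partition and the block sizes of $Q$ determine $Q$
up to unitary conjugacy. A part containing one of the $k$ scalar positions has
block size one. The other sizes have at most $2^m$ possibilities. So there are at
most $2^m\Bell(D-m)\le2\Bell(D-1)$ classes, and the total is again
$o(\Bell(D))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}\,\textup{(iii)}]
There is now a single upper component $\alpha$. The square is indecomposable, and
the trace is determined by the other data. By (ii) it suffices to show that, up
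to relabeling, at most $(\log D)^{CD}$ data occur.

\smallskip\noindent\textit{The left column.}
The upper graph is complete bipartite, so the block sizes of $P_{-1}$ have sum at
most $\sqrt D$. The left vertical graph thus has at most $\sqrt D$ edges and
$2\sqrt D$ vertices. There are $D^{O(\sqrt D)}$ possibilities for this graph, its
decomposition by $\cF$, and the assignment of its vertices to components of $X$.

\smallskip\noindent\textit{The fusion rules of $\cV$.}
Fix a left component $i$. Apply Lemma~\ref{lem:cube} with $j=i$ and $x_0$ the
unit. The cells $u_{x,f}$ with $x\in\cX_{ii}$ and $f\in\cF$ form a connection
$\tilde u$ whose two columns are both copies of $i$.

A vertical morphism that is flat for $\tilde u$ agrees on the two copies, since
$\cX_{ii}$ contains the unit. It passes through every simple $x:i\to i$. Applying
$\Pi$ with $j=i$ extends it to a morphism that is flat for $u$, and this
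extension is unique. Hence the vertical category of $\tilde u$ is $\cV$.

We have $\Lambda_x(p,q)\le d_x$. So Lemma~\ref{lem:avg}(ii) gives
$\sum_{x:i\to i}\Lambda_x(p,q)^2\le G\mu(p)\mu(q)$. By \eqref{eq:size}, the block
diagonal cells of $\tilde u$ form a space of dimension
\[
 \sum_{x\in\cX_{ii}}\sum_{f\in\cF}\|\Lambda_x\Lambda_f\|_{\HS}^2
 \le G\sum_fd_f^2\Big(\sum_{p\in\beta_f\cap i}\mu(p)\Big)^2\le D.
\]
In particular $\tilde u$ has at most $2D$ horizontal edges. They are distributed
among at most $4DL$ matrix entries, in at most $(CL)^{2D}$ ways. The weights
$\mu$ are determined by these graphs, as Perron--Frobenius vectors.

Proposition~\ref{pr:cover} now applies to $\tilde u$. It leaves at most
$(\log D)^{CD}$ possibilities for the fusion rules of $\cV$, together with the
objects $f$. Fix one of them.

\smallskip\noindent\textit{The right column.}
Fix the numbers $D_j$. For each right component $j$ we count the possible graphs,
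together with the assignment of their vertices to components of $X$. Suppose that
$j$ has $r$ upper vertices. Then it has at most $(rD_j)^{1/2}$ edges. If
$r\le D_j/(\log D)^2$, listing the edges gives
$D^{O(D_j/\log D)}\le C^{D_j}$ possibilities.

Otherwise choose an upper vertex $o$ of $j$ with $\mu(o)^2\le1/r$. By the
vertical form of Lemma~\ref{lem:avg}(ii), and by \eqref{eq:size},
\[
 \kappa:=\sum_{a:\alpha\to\alpha}d_a\Lambda_a(o,o)=G\mu(o)^2,\qquad
 \kappa J\le D_j/r\le(\log D)^2 .
\]
Let $\mathcal A$ be the set of simple $a$ with $\Lambda_a(o,o)>0$. For each
vertex $q$ of $j$, choose a simple $b(q)$ having an edge from $o$ to $q$. Since
$N_{b\bar b}^a\le d_a$, a given $b$ is chosen at most
\[
 (\Lambda_b\Lambda_b^t)(o,o)=\sum_aN_{b\bar b}^a\Lambda_a(o,o)\le\kappa
\]
times. Label $q$ by $b(q)$ and a positive integer at most $\kappa$. There are at
most $2GJ\le2D_j$ simple objects with source $\alpha$, and at most $2D_j$
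vertices. So $\mathcal A$, the set of labels and the vertex degrees have at most
$C^{D_j}$ possibilities. The component of $X$ containing $q$ is the target of
$b(q)$.

If $f$ has an edge from $q$ to $q'$, then $b(q)f\overline{b(q')}$ has a loop at
$o$. Hence $b(q')\subset\bar a\,b(q)f$ for some $a\in\mathcal A$. By Frobenius
reciprocity, every simple summand of $\bar abf$ has dimension at least
$d_b/(d_ad_f)$. So there are at most $d_a^2d_f^2$ such summands. Given $q$, this
leaves at most $\kappa^3J\le(\log D)^6$ candidates for $q'$. There are at most
$D_j$ edges, so they can be chosen in at most $(\log D)^{6D_j}$ ways.

Multiply these bounds over $j$. The multiplicities in the complete bipartite
horizontal graphs and the block sizes of $Q_{-1}$ contribute a further factor
$C^D$. This proves the upper bound.

\smallskip\noindent\textit{The lower bound.}
Put $k=2\lceil\sqrt{\log_2D}\,\rceil$ and $H=(\mathbb Z/2\mathbb Z)^k$. The group
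$H$ has at least $2^{k^2/4}\ge D$ subgroups. For a subgroup $S$, let
$A_S\subset B(\ell^2H)$ be spanned by the matrix units $e_{gg'}$ with
$g-g'\in S$. Choose a set $\Sigma$ of $t=\lfloor D/((k+1)^24^k)\rfloor$
subgroups. Give $A=\bigoplus_{S\in\Sigma}A_S$ its Markov trace over $\C$.

The group $H$ acts on $A$ by translation. Let $\sigma_1,\dots,\sigma_k$ be the
actions of the generators, and let $\sigma_0$ be the identity. Put
\[
 Q_{-1}=\C,\quad P_{-1}=M_{k+1}\otimes1,\quad P_0=M_{k+1}\otimes A,\quad
 Q_0=\{\operatorname{diag}(\sigma_0(a),\dots,\sigma_k(a)):a\in A\}.
\]
This is a nondegenerate commuting square with connected upper inclusion, and
$\dim P_0\le D$. Under the identification $Q_1\cong B(L^2A)$, the algebra $R_1$
is the fixed algebra of $H$. Each character of $H$, viewed as a diagonal matrix,
is a unitary of $A$ in the corresponding spectral subspace. So every spectral
subspace of $Q_1$ lies in $R_1Q_0$, and SRC holds.

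The algebra $P_{-1}\cap Q_0'$ is the diagonal of $M_{k+1}$. After its minimal
projections are ordered, the square determines the automorphisms $\sigma_s$ of
$P_{-1}'\cap P_0$. It then determines $\Sigma$, which is the set of stabilizers
of the minimal central projections. Hence there are at least
$\binom Dt/(k+1)!\ge2^t/(k+1)!$ classes. For large $D$ this gives the stated
bound.
\end{proof}

\section{Bounded depth and principal graphs}

\begin{proof}[Proof of Theorem~\ref{th:graph}]
Consider connections on fixed weighted graphs, with depths at most $h$ and $v$.
Suppose that the cells form a space of complex dimension $s$. By
Theorem~\ref{th:sep} and comparison of volumes, the number of gauge classes is at
most
\begin{equation}\label{eq:vol}
 (1+2hv/c_0)^{2s}.
\end{equation}

(i) A horizontal word of length $h$ has dimension $I^{h/2}$. It contains every
simple object with its source and target. So $G\le I^h$. By
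Lemma~\ref{lem:avg}(iv), at most $2G$ vertical simple objects have a given
target. Hence $v\le2I^h$. Now apply \eqref{eq:vol} with $s\le D$.

(ii) A finite-depth standard invariant is determined by the gauge class of its
flat connection \cite[Chs.~10--11]{EK}. The four graphs of this connection are
two copies of the principal graph and two copies of the dual graph. Its
horizontal and vertical categories reproduce the standard invariant, up to
duality and passage to the opposite.

Both principal graphs have at most $V$ odd vertices and squared norm at most $I$.
So each has depth at most $2V$, and has at most $IV$ edges and $IV$ even
vertices. There are therefore at most $(2IV)^{CIV}$ choices for the four graphs,
and the graphs determine the weights.

The number $s$ is the trace of a product of four matrices of norm at most
$I^{1/2}$. This trace can be computed on the odd vertices, so $s\le I^2V$. By
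\eqref{eq:vol} the number of standard invariants is at most
\[
 (2IV)^{CIV}(1+8V^2/c_0)^{2I^2V}\le(2V)^{C'I^2V}
\]
for an absolute constant $C'$.
\end{proof}

\begin{thebibliography}{DGGJ}
\bibitem[AGP]{AGP} T.~A. Azzouz, M. Ghosh and S. Palcoux, \emph{Local Ocneanu
rigidity for separable algebra objects}, arXiv:2609.10440.
\bibitem[AH]{AH} M. Asaeda and U. Haagerup, \emph{Exotic subfactors of finite
depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$}, Comm. Math.
Phys. \textbf{202} (1999), 1--63.
\bibitem[BS]{BS} L. Babai and E. Szemer\'edi, \emph{On the complexity of matrix
group problems I}, Proc. 25th FOCS (1984), 229--240.
\bibitem[BN]{BN} D. Bisch and R. Nicoar\u a, \emph{Number-theoretic obstructions
for commuting square subfactors}, arXiv:2611.40225.
\bibitem[Bl]{Bl} E. Blanchard, \emph{On finiteness of the number of
$N$-dimensional Hopf $C^*$-algebras}, in Operator Theoretical Methods, Theta,
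Bucharest, 2000.
\bibitem[dB]{dB} N.~G. de Bruijn, \emph{Asymptotic Methods in Analysis},
North-Holland, 1958.
\bibitem[CG]{CG} J. Cheeger and M. Gromov, \emph{$L_2$-cohomology and group
cohomology}, Topology \textbf{25} (1986), 189--215.
\bibitem[DGGJ]{DGGJ} P. Das, M. Ghosh, S. Ghosh and C. Jones, \emph{Unitary
connections on Bratteli diagrams}, arXiv:2211.03822.
\bibitem[EK]{EK} D.~E. Evans and Y. Kawahigashi, \emph{Quantum Symmetries on
Operator Algebras}, Oxford University Press, 1998.
\bibitem[HN]{HN} S. Hall and R. Nicoar\u a, \emph{A finiteness result for
commuting squares and quantitative Ocneanu rigidity}, arXiv:2611.29535.
\bibitem[JS]{JS} V. Jones and V.~S. Sunder, \emph{Introduction to Subfactors},
Cambridge University Press, 1997.
\bibitem[Ka]{Ka} Y. Kawahigashi, \emph{Projector matrix product operators, anyons
and higher relative commutants of subfactors}, arXiv:2102.04562.
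\bibitem[Kz]{Kz} D. Kazhdan, \emph{On $\varepsilon$-representations}, Israel J.
Math. \textbf{43} (1982), 315--323.
\bibitem[LT]{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces},
Springer, 1991.
\bibitem[PT]{PT} A. Pajor and N. Tomczak-Jaegermann, \emph{Subspaces of small
codimension of finite-dimensional Banach spaces}, Proc. Amer. Math. Soc.
\textbf{97} (1986), 637--642.
\bibitem[Po]{Po} S. Popa, \emph{Maximal injective subalgebras in factors
associated with free groups}, Adv. Math. \textbf{50} (1983), 27--48.
\bibitem[Sa]{Sa} N. Sato, \emph{Two subfactors arising from a non-degenerate
commuting square. An answer to a question raised by V.~F.~R. Jones}, Pacific J.
Math. \textbf{180} (1997), 369--376.
\end{thebibliography}
\end{document}
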